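\documentclass[10pt,journal,twoside,twocolumn]{IEEEtran}
\usepackage{amsmath,amssymb,algorithm,algorithmic,cite}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{problem}{Problem}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Rg}{\mathcal{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Minimax Prediction for Online Learning\\ of Isometries and Rotations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we study the minimax regret of learning a rotation of
$\mathbb{R}^n$ online from $T$ pairs of unit vectors. Kot{\l}owski and Warmuth
solved the planar game and left higher dimensions open, where the regret was
known up to a constant factor. A prediction rule is derived by water-filling
over the singular values of the data matrix. For unitary matrices, and for real
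isometries into a space of larger dimension, the rule is exactly minimax from
every position, and the value of the game is $\sqrt{T\min(n,T)}$. For rotations,
the value lies between $\sqrt{(n-1)T}$ and $\sqrt{nT}$ for all $T\ge n$, so the
rule is optimal within the factor $\sqrt{n/(n-1)}$. Finally, the squared value
divided by $T$ is shown to converge to a constant that, for all $n\ge3$, stays a
fixed distance from both $n-1$ and $n$. A closed form for this constant is not
obtained.
\end{abstract}

\section{Introduction}\label{sec:intro}

Fitting a rotation to pairs of directions is a basic step in attitude
estimation and in the alignment of data sets. When all pairs are available at
once, the least-squares fit is given by a singular value decomposition (SVD)
\cite{Wahba,Schonemann}. In the online version, the learner must predict the
image of each direction before seeing it. Its performance is measured by the
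regret, which is its total loss minus that of the best fixed rotation. Since the
rotation group is not convex, it is not evident how the learner should represent
its uncertainty.

The online problem was posed by Smith and Warmuth \cite{SW}. Hazan, Kale and
Warmuth \cite{HKW} gave a randomized gradient method with regret $O(\sqrt{nT})$
in dimension $n$ over $T$ rounds, and a lower bound of the same order with a
different constant. To identify the right regularization, Kot{\l}owski and
Warmuth \cite{KW} asked for the minimax algorithm. They worked out the case
$n=2$, where the value is $\sqrt T$, and left $n\ge3$ open. The planar game is a
linear game on a Euclidean ball, and such games were solved in \cite{ABRT}
(see also \cite{MO}) with an adversary that moves orthogonally to the current
sum. To our knowledge, neither a minimax algorithm nor the leading constant of
the regret has been determined in higher dimensions.

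In this paper, we solve the game completely when the comparator is a complex
isometry (in particular, a unitary matrix), or a real isometry into a larger
space. For rotations, we determine the value up to the factor
$\sqrt{n/(n-1)}$, uniformly in $T$, and we show that neither of the two natural
closed forms $\sqrt{(n-1)T}$ and $\sqrt{nT}$ is correct for large $T$ when
$n\ge3$. The upper bound $\sqrt{nT}$ by itself is not new: it follows from the
standard analysis of gradient descent started at the zero matrix \cite{Zink}.
What is new is the matching lower bounds, the value and an optimal prediction at
every position, and the two strict gaps for rotations. The main idea is that the
adversary can raise the Gram matrix of the data by any chosen rank-one
projection, whatever the learner predicts. The game then becomes a deterministic
problem of filling up the smallest eigenvalues.

Section \ref{sec:model} defines the game, and Section \ref{sec:proposed}
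presents the prediction rule and the results. Section \ref{sec:discussion}
treats implementation and the gap that remains. The bounds are evaluated in
Section \ref{sec:numerical}, and Section \ref{sec:conclusion} concludes.

\noindent\textbf{Notation} \ $A^T$ and $A^H$ are the transpose and conjugate
transpose of $A$. For matrices and vectors, $\ip{A}{B}=\operatorname{Re}\tr(A^HB)$.
The operator, Frobenius and trace norms are $\|A\|$, $\|A\|_F$ and $\|A\|_*$,
and $\|x\|$ is the Euclidean norm of a vector. Singular values are ordered as
$\sigma_1\ge\dots\ge\sigma_n$. We write $(u)^+=\max(u,0)$ and $\iota=\sqrt{-1}$.
Empty sums are zero.

\section{System Model}\label{sec:model}

\subsection{Game Setup}

Let $\mathbb F$ be $\mathbb R$ or $\mathbb C$. The comparator class
$\mathcal Q\subset\mathbb F^{m\times n}$ is one of the following.
\begin{itemize}
\item[(U)] $\mathbb F=\mathbb C$, $m\ge n$, and $\mathcal Q=\{Q:Q^HQ=I\}$.
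\item[(T)] $\mathbb F=\mathbb R$, $m>n$, and $\mathcal Q=\{Q:Q^TQ=I\}$.
\item[(R)] $\mathbb F=\mathbb R$, $m=n\ge2$, and $\mathcal Q=SO(n)$.
\end{itemize}
In round $t=1,\dots,T$, the adversary shows a unit vector $x_t\in\mathbb F^n$,
and the learner announces the distribution of a random $Q_t\in\mathcal Q$. The
adversary then shows a unit vector $y_t\in\mathbb F^m$, and the learner pays
\[
E\big\{\tfrac12\|Q_tx_t-y_t\|^2\big\}=1-\ip{\hat y_t}{y_t},\qquad
\hat y_t:=E\{Q_tx_t\}.
\]
In each class, $x_t$ can be mapped to any unit vector. Hence every $\hat y_t$
in the unit ball is realized: map $x_t$ to $\pm\hat y_t/\|\hat y_t\|$ with
probabilities $(1\pm\|\hat y_t\|)/2$, using any direction if $\hat y_t=0$. We
therefore regard $\hat y_t$ as the learner's move.

Define the data matrix $S_t=\sum_{j\le t}y_jx_j^H$ and the function
$h(S)=\max_{Q\in\mathcal Q}\ip{Q}{S}$. The regret equals
\begin{equation}\label{eq:regret}
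h(S_T)-\sum_{t=1}^T\ip{\hat y_t}{y_t}.
\end{equation}
For classes (U) and (T) we have $h(S)=\|S\|_*$, and for class (R) we have
$h(S)\le\|S\|_*$.

\subsection{Minimax Regret}

The value of the position with data matrix $S$ and $r$ rounds to go is defined
by $V_0=h$ and
\begin{equation}\label{eq:value}
V_r(S)=\max_{\|x\|=1}\min_{\|\hat y\|\le1}\max_{\|y\|=1}
\big[V_{r-1}(S+yx^H)-\ip{\hat y}{y}\big].
\end{equation}
The minimax regret is $\Rg_T=V_T(0)$.

\begin{problem}[\cite{KW}, for class (R)]\label{prob:main}
Find $\Rg_T$ and a prediction rule whose regret never exceeds it.
\end{problem}

We use a dual form of \eqref{eq:value}, in the manner of \cite{AABR}. Call a
finitely supported random sequence of unit vectors $(x_t,y_t)_{t\le T}$
\emph{admissible} if $x_t$ is determined by the earlier rounds and $y_t$ has
mean zero given the earlier rounds.

\begin{proposition}\label{pro:dual}
In each class,
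\begin{equation}\label{eq:dual}
V_r(S)=\max_{\|x\|=1}\max_{\mu}\int V_{r-1}(S+yx^H)\,d\mu(y),
\end{equation}
where $\mu$ ranges over the mean-zero distributions on the unit sphere.
Consequently, $\Rg_T$ is the maximum of $E\{h(S_T)\}$ over admissible sequences.
\end{proposition}

{\em Proof:} See Appendix \ref{app:dual}.

\section{The Proposed Prediction Rule}\label{sec:proposed}

\subsection{Water-Filling Design}

Let $S=U\diag(\sigma_1,\dots,\sigma_n)V^H$ be a thin SVD. For $r\ge1$, let
$I_r=\{i\in\{1,\dots,n\}:i>n-r\}$ index the $\min(r,n)$ smallest singular
values. The \emph{water level} is the unique $\ell>0$ such that
\begin{equation}\label{eq:level}
\sum_{i\in I_r}(\ell^2-\sigma_i^2)^+=r.
\end{equation}
Define
\begin{align}
\Phi_r(S)&=\sum_{i\in I_r}\max(\sigma_i,\ell)+\sum_{i\notin I_r}\sigma_i,
\label{eq:phi}\\
W_r(S)&=U\diag\big(\min(\sigma_i/\ell,1)\big)V^H,\label{eq:W}
\end{align}
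and $\Phi_0(S)=\|S\|_*$. The proposed rule predicts $W_r(S)x$, as stated in
Algorithm \ref{alg:main}. This move is legal because $\|W_r(S)\|\le1$.

\begin{algorithm}[h]
\caption{Water-Filling Prediction}\label{alg:main}
\begin{algorithmic}
\REQUIRE The horizon $T$. Set $S=0$.
\FOR{$t=1$ to $T$}
\STATE Set $r=T-t+1$ and compute the SVD of $S$.
\STATE Solve \eqref{eq:level} for $\ell$.
\STATE Receive $x_t$ and predict $\hat y_t=W_r(S)x_t$.
\STATE Receive $y_t$ and set $S\leftarrow S+y_tx_t^H$.
\ENDFOR
\end{algorithmic}
\end{algorithm}

\begin{proposition}\label{pro:step}
Let $m\ge n$ and $r\ge1$. For every $S\in\mathbb F^{m\times n}$ and all unit
vectors $x,y$,
\begin{equation}\label{eq:step}
\Phi_{r-1}(S+yx^H)-\ip{W_r(S)x}{y}\le\Phi_r(S).
\end{equation}
\end{proposition}

{\em Proof:} See Appendix \ref{app:step}.

The next proposition shows that the adversary can reach this bound from every
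position. It solves Problem \ref{prob:main} for the first two classes.

\begin{proposition}\label{pro:exact}
In classes (U) and (T), $V_r(S)=\Phi_r(S)$ for all $S$ and all $r\ge0$, and
Algorithm \ref{alg:main} guarantees this value from every position. In
particular,
\begin{equation}\label{eq:exact}
\Rg_T=\sqrt{T\min(n,T)}.
\end{equation}
\end{proposition}

{\em Proof:} Summing \eqref{eq:step} over the remaining rounds gives
$V_r\le\Phi_r$ and the guarantee for the algorithm.

For the converse, fix $S$ and $r\ge1$. Let $D=V\diag(d_i)V^H$, where
$d_i=(\ell^2-\sigma_i^2)^+$ for $i\in I_r$ and $d_i=0$ otherwise. Then $D$ is
positive semi-definite, has trace $r$, and has rank at most $r$. By Lemma
\ref{lem:proj} in Appendix \ref{app:proj}, $D=\sum_{j=1}^rx_jx_j^H$ for some
unit vectors $x_j$. The adversary shows these vectors in turn.

Suppose that the current data matrix is $A$ and the current instance is $x$.
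There is a unit vector $y$ with
\begin{equation}\label{eq:free}
A^Hyx^H+xy^HA=0.
\end{equation}
Indeed, if $A^H$ has a nonzero null vector, we take $y$ in its null space. This
covers class (T). Otherwise $A$ is complex, square and invertible, and we
normalize the vector $\iota(A^H)^{-1}x$. Then $A^Hy=\iota cx$ with $c$ real,
and \eqref{eq:free} follows. For either sign,
\[
(A\pm yx^H)^H(A\pm yx^H)=A^HA+xx^H.
\]
The adversary answers with the sign for which $\ip{\hat y}{\pm y}\le0$. After
$r$ rounds the Gram matrix is $S^HS+D$, so the data matrix has trace norm
$\Phi_r(S)$. Hence $V_r\ge\Phi_r$.

At $S=0$ we have $\ell^2=T/\min(n,T)$, which gives \eqref{eq:exact}.
\hfill$\blacksquare$

The spectrum of $S^HS+D$ is the one that appears in optimal frame completion
\cite{MRS}. There the problem is deterministic. Proposition \ref{pro:step} says
that the adversary gains nothing from the cross terms that \eqref{eq:free}
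removes.

\subsection{Rotations}

For an invertible real square matrix $A$, \eqref{eq:free} has no unit solution.
The adversary can restore a solution by leaving one input direction unused.

\begin{proposition}\label{pro:sandwich}
In class (R), for all $n\ge2$ and $T\ge1$,
\begin{equation}\label{eq:sandwich}
\sqrt{T\min(n-1,T)}\le\Rg_T\le\sqrt{T\min(n,T)},
\end{equation}
and Algorithm \ref{alg:main} guarantees the upper bound. If all instances are
confined to a known hyperplane, the value equals the lower bound.
\end{proposition}

{\em Proof:} The upper bound follows from \eqref{eq:regret}, \eqref{eq:step}
and $h\le\Phi_0$. Every isometry from a hyperplane into $\mathbb R^n$ extends
to a rotation. Hence the game with instances in a hyperplane is the game (T)
for $n\times(n-1)$ matrices, and Proposition \ref{pro:exact} gives its value.
\hfill$\blacksquare$

Thus $\Rg_T=T$ for $T\le n-1$, and
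\[
\Rg_T=\sqrt{nT}\,\big(1-O(1/n)\big)\quad\text{uniformly in }T\ge n.
\]
Planar rotations are the unit complex numbers. The case $m=n=1$ of class (U)
therefore recovers the value $\sqrt T$ of \cite{KW}, which is the lower bound in
\eqref{eq:sandwich} for $n=2$.

\subsection{The Second-Order Term}

The planar case suggests that the lower bound in \eqref{eq:sandwich} is always
exact, while the unitary case suggests the upper bound. Both guesses fail.

\begin{proposition}\label{pro:upper}
In class (R), if $T\ge18n$, then
\[
\Rg_T^2\le\Big(n-\frac1{600}\Big)T.
\]
\end{proposition}

{\em Proof:} See Appendix \ref{app:upper}.

\begin{proposition}\label{pro:lower}
There is an absolute constant $\eta>0$ such that, in class (R) and for every
$n\ge3$,
\[
\liminf_{T\to\infty}\Rg_T^2/T\ge n-1+\eta.
\]
\end{proposition}

{\em Proof:} See Appendix \ref{app:lower}.

The reason for Proposition \ref{pro:upper} is that a martingale with rank-one
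steps cannot stay close to a multiple of $SO(n)$. This is similar in spirit to
geometric rigidity \cite{FJM}. For Proposition \ref{pro:lower}, the adversary
lets the unused singular value perform a short random walk with an asymmetric
stopping rule.

\begin{proposition}\label{pro:limit}
In class (R), the limit $c_n=\lim_{T\to\infty}\Rg_T^2/T$ exists. It equals
$u(1,0)^2$, where $u(t,S)$ is the viscosity solution of
\begin{equation}\label{eq:pde}
\partial_tu=\tfrac12\max_{\|x\|=\|y\|=1}\nabla^2u\,(yx^T,yx^T),\qquad u(0,\cdot)=h.
\end{equation}
Moreover, $c_2=1$, and $n-1+\eta\le c_n\le n-1/600$ for $n\ge3$.
\end{proposition}

{\em Proof:} We use Peng's central limit theorem \cite[Ch.~2]{Peng} in the
following form. Let $\mathcal P$ be a family of mean-zero distributions
supported in a fixed bounded subset of $\mathbb R^d$. Let
$(\mathcal Af)(s)=\sup_{P\in\mathcal P}\int f(s+z)\,dP(z)$. If $f$ is Lipschitz,
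then $(\mathcal A^T[f(\cdot/\sqrt T)])(0)\to u(1,0)$, where $\mathcal A^T$ is the
$T$-fold iterate and $u$ is the viscosity solution of
\[
\partial_tu=\tfrac12\sup_{P\in\mathcal P}\int\nabla^2u\,(z,z)\,dP(z),\qquad
u(0,\cdot)=f.
\]
Take for $\mathcal P$ the laws of $yx^T$ in \eqref{eq:dual}, and take $f=h$.
The supremum is attained when $y$ is uniform on an antipodal pair, which gives
\eqref{eq:pde}. Since $h$ is positively homogeneous, the left side of the limit
is $\Rg_T/\sqrt T$. The bounds on $c_n$ are Propositions \ref{pro:upper} and
\ref{pro:lower}. \hfill$\blacksquare$

Limits of this kind were used for prediction with expert advice in \cite{DK}.

\section{Discussion: Implementation and the Remaining Gap}\label{sec:discussion}

First, consider the form of the rule. Each round needs one SVD and one scalar
equation. The matrix $W_r(S)$ is the Euclidean projection of $S/\ell$ onto the
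unit ball of the operator norm. In classes (U) and (T), the regularization
sought in \cite{KW} is therefore the squared Frobenius norm on that ball, with a
learning rate $1/\ell$ that is recomputed from the data by \eqref{eq:level}.

Second, $W_r(S)$ does not depend on the current instance. It is the mean of
$U\diag(\epsilon_i)V^H$, where the $\epsilon_i$ are random signs with means
$\min(\sigma_i/\ell,1)$. Hence Proposition \ref{pro:exact} remains true if the
learner must choose $Q_t$ before seeing $x_t$.

Next, Proposition \ref{pro:upper} shows that tuned gradient descent is not
minimax for rotations. Let $T=nb^2$ with an integer $b\ge5$, and run projected
gradient descent from zero with step $1/b$. For each standard basis vector
$e_i$, play $b^2$ rounds with $x=e_i$ and $y=\pm e_i$, choosing signs whose
partial sums stay in $[0,b]$ and end at $b$. The iterates are $S_t/b$, and
$S_T=bI$. Thus
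$\sum_t\ip{\hat y_t}{y_t}=(\|S_T\|_F^2-T)/(2b)=0$, and the regret is exactly
$\sqrt{nT}$.

Finally, we state what is left open. For rotations with $n\ge3$, we do not have
a closed form for $c_n$, nor an efficient rule that is exactly minimax. The
constants $1/600$ and $\eta$ have not been optimized.

\section{Numerical Results}\label{sec:numerical}

Table \ref{tab:bounds} evaluates \eqref{eq:sandwich}. The last column bounds
the ratio of the worst-case regret of Algorithm \ref{alg:main} to the minimax
regret, for every horizon.

\begin{table}[h]
\centering
\caption{Bounds on $\Rg_T/\sqrt T$ for rotations with $T\ge n$}\label{tab:bounds}
\begin{tabular}{cccc}
\hline
$n$ & lower bound & upper bound & ratio\\
\hline
3 & 1.414 & 1.732 & 1.225\\
4 & 1.732 & 2.000 & 1.155\\
10 & 3.000 & 3.162 & 1.054\\
100 & 9.950 & 10.000 & 1.005\\
\hline
\end{tabular}
\end{table}

As a small example of Proposition \ref{pro:exact}, take class (T) with $m=3$,
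$n=2$ and $T=3$. The adversary uses three instances at mutual angles of
$120^\circ$ and forces regret $\sqrt6\approx2.449$. The same responses with
coordinate vectors as instances would force only $1+\sqrt2\approx2.414$.

\section{Conclusions}\label{sec:conclusion}

We have found the value and a minimax rule, at every position, for online
learning of complex isometries and of real isometries into a larger space. For
rotations, the same rule is optimal within the factor $\sqrt{n/(n-1)}$, which
determines the leading constant of the minimax regret as the dimension grows.
The formula that is exact in the plane does not extend to any higher dimension.

\appendix

\subsection{Proof of Proposition \ref{pro:dual}}\label{app:dual}

We prove \eqref{eq:dual} by induction, together with the fact that $V_r$ is
convex and $1$-Lipschitz for the trace norm. This fact holds for $h$, because
every $Q\in\mathcal Q$ has operator norm one.

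Assume it for $V_{r-1}$ and fix $S$ and $x$. The function
$g(y)=V_{r-1}(S+yx^H)$ is convex and $1$-Lipschitz on $\mathbb F^m$. Hence
$g(y)=\sup_{\|w\|\le1}[\ip{w}{y}-g^*(w)]$, where $g^*$ is the convex conjugate.
For every $a\in\mathbb F^m$,
\[
\max_{\|y\|=1}\big[g(y)-\ip{a}{y}\big]=\sup_{\|w\|\le1}\big[\|w-a\|-g^*(w)\big].
\]
Projecting $a$ onto the unit ball does not increase any of the distances
$\|w-a\|$. So the constraint $\|\hat y\|\le1$ in \eqref{eq:value} can be dropped.
The distributions on the sphere form a compact convex set, and the minimax
theorem gives
\[
\inf_a\max_\mu\int\big[g(y)-\ip{a}{y}\big]d\mu=\max_{\mu\text{ of mean zero}}\int g\,d\mu.
\]
This is \eqref{eq:dual}. It shows that $V_r$ is a maximum of averages of
translates of $V_{r-1}$, so $V_r$ is convex and $1$-Lipschitz. By
Carath\'eodory's theorem, $\mu$ can be taken finitely supported. Iterating
\eqref{eq:dual} proves the last claim. \hfill$\blacksquare$

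\subsection{Proof of Proposition \ref{pro:step}}\label{app:step}

For $\ell>0$, let $\chi_\ell(\sigma)=((\ell-\sigma)^+)^2/(2\ell)$. This function
is nonnegative and nonincreasing. Define
\begin{align*}
H_\ell(S)&=\sum_{i=1}^n\big[\sigma_i+\chi_\ell(\sigma_i)\big],\\
\Psi_r(S,\ell)&=H_\ell(S)-\sum_{i\le n-r}\chi_\ell(\sigma_i)+\frac r{2\ell}.
\end{align*}
Then $\Psi_0(S,\ell)=\Phi_0(S)$ for every $\ell$. For $\sigma<\ell$ we have
$\sigma+\chi_\ell(\sigma)=(\sigma^2+\ell^2)/(2\ell)$. Hence, for $r\ge1$,
\[
\partial_\ell\Psi_r=\frac1{2\ell^2}\Big[\sum_{i\in I_r}(\ell^2-\sigma_i^2)^+-r\Big].
\]
So $\Psi_r(S,\cdot)$ is minimized at the water level. Substituting
\eqref{eq:level} for $r$ shows that
\begin{equation}\label{eq:minl}
\Phi_r(S)=\min_{\ell>0}\Psi_r(S,\ell).
\end{equation}

Now let $\ell$ be the water level of $(S,r)$, let $W=W_r(S)$, and let
$S'=S+yx^H$ have singular values $\sigma_i'$. We compare the two parts of
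$\Psi$ separately.

{\it Step 1)} By von Neumann's trace inequality, for every matrix $A$,
\[
H_\ell(A)=\frac{n\ell}2+\max_{\|Z\|\le1}\Big[\ip{Z}{A}-\frac\ell2\|Z\|_F^2\Big].
\]
For $A=S$ the maximum is attained at $W$. By strong concavity, at any feasible
$Z$ the objective for $S$ is at least $\frac\ell2\|Z-W\|_F^2$ below its maximum.
Also $\ip{Z}{yx^H}\le\ip{Wx}{y}+\|Z-W\|_F$. Since
$v-\ell v^2/2\le1/(2\ell)$ for all real $v$, we obtain
\begin{equation}\label{eq:smooth}
H_\ell(S')\le H_\ell(S)+\ip{Wx}{y}+\frac1{2\ell}.
\end{equation}

{\it Step 2)} The matrices $S'$ and $S$ agree on $x^\perp$. The
Courant--Fischer formula therefore gives $\sigma'_{i+1}\le\sigma_i$ for $i<n$.
It follows that
\begin{equation}\label{eq:interlace}
\sum_{i\le n-r+1}\chi_\ell(\sigma_i')\ge\sum_{i\le n-r}\chi_\ell(\sigma_i).
\end{equation}

By \eqref{eq:smooth} and \eqref{eq:interlace},
$\Psi_{r-1}(S',\ell)\le\Psi_r(S,\ell)+\ip{Wx}{y}$. The left side is at least
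$\Phi_{r-1}(S')$ by \eqref{eq:minl}, and $\Psi_r(S,\ell)=\Phi_r(S)$.
\hfill$\blacksquare$

\subsection{Sums of Rank-One Projections}\label{app:proj}

The following lemma is classical \cite{Fillmore}. We include the proof because
it gives the adversary's instances explicitly.

\begin{lemma}\label{lem:proj}
Let $D$ be positive semi-definite, with integer trace $r\ge1$ and rank at most
$r$. Then $D=\sum_{j=1}^rx_jx_j^H$ for some unit vectors $x_j$.
\end{lemma}

{\em Proof:} The case $r=1$ is clear. For $r\ge2$, it suffices to find a unit
$x$ such that $D-xx^H$ is positive semi-definite with rank at most $r-1$. The
largest eigenvalue of $D$ is at least one. If $D$ has rank less than $r$, take
a dominant eigenvector.

If $D$ has rank $r$, its smallest positive eigenvalue is at most one. By
continuity, some unit $x$ in the range of $D$ satisfies $x^HD^\dagger x=1$, where
$D^\dagger$ is the pseudo-inverse. Then $D-xx^H$ is positive semi-definite by
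the Cauchy--Schwarz inequality. It annihilates both the null space of $D$ and
the vector $D^\dagger x$, so its rank is at most $r-1$. \hfill$\blacksquare$

\subsection{Proof of Proposition \ref{pro:upper}}\label{app:upper}

Every real square matrix has a \emph{signed} SVD
$S=U\diag(s_1,\dots,s_n)V^T$, with $U,V\in SO(n)$ and
$s_1\ge\dots\ge s_{n-1}\ge|s_n|$. The $s_i$ are determined by the singular
values and the determinant. Put $\kappa(S)=s_{n-1}+s_n\ge0$.

\begin{lemma}\label{lem:curv}
In class (R), $h(S)=\sum_is_i$. If $\kappa(S)>0$, then for all unit $x,y$,
\[
h(S+yx^T)\le h(S)+y^TUV^Tx+\frac1{2\kappa(S)}.
\]
\end{lemma}

{\em Proof:} By invariance we may assume $U=V=I$. Any $Q\in SO(n)$ is a direct
sum of planar rotations by angles $\theta_j$ and, for odd $n$, a fixed line.
Hence
\[
I-\tfrac12(Q+Q^T)=\sum_j(1-\cos\theta_j)\Pi_j,
\]
where the $\Pi_j$ are orthogonal projections of rank two. Also
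$v:=\|Q-I\|$ satisfies $v^2=2\max_j(1-\cos\theta_j)$. Ky Fan's principle gives
$\tr(S\Pi_j)\ge\kappa(S)$. Therefore
\[
\ip{Q}{S}\le\tr S-\kappa(S)v^2/2,
\]
which proves the first claim. For the second, add $y^TQx\le y^Tx+v$ and maximize
over $v$. \hfill$\blacksquare$

Let $\ell=\sqrt{T/n}$, and let $d(S)$ be the Frobenius distance from $S$ to
$\ell\cdot SO(n)$. Then
\begin{equation}\label{eq:dist}
d(S)^2=\|S\|_F^2-2\ell h(S)+n\ell^2=\sum_i(s_i-\ell)^2.
\end{equation}
Fix an admissible sequence with filtration $(\mathcal F_t)$, and write
$d_t=d(S_t)$. The process $S_t$ is a martingale whose steps have Frobenius norm
one. So $E\{\|S_T\|_F^2\}=T=n\ell^2$, and
\begin{equation}\label{eq:loss}
E\{h(S_T)\}=n\ell-E\{d_T^2\}/(2\ell).
\end{equation}

We bound $E\{d_T^2\}$ from below using the last $r=\lfloor\ell^2/18\rfloor$
rounds. Since $\ell^2\ge18$, we have $r\ge\ell^2/36$. Let $\zeta$ be the first
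time $t\ge T-r$ at which $\kappa(S_t)<4\ell/3$ or $t=T$. Put $p=P(\zeta<T)$.

For $T-r\le t<\zeta$, Lemma \ref{lem:curv} and \eqref{eq:dist} give
\[
E\{d_{t+1}^2-d_t^2\mid\mathcal F_t\}\ge1-\ell/\kappa(S_t)\ge1/4.
\]
By optional stopping,
\begin{equation}\label{eq:near}
E\{d_\zeta^2\}\ge(1-p)r/4\ge(1-p)\ell^2/144.
\end{equation}
On the event $\zeta<T$, the last two terms of the sum in \eqref{eq:dist} give
\[
d_\zeta^2\ge\tfrac12\big(2\ell-\kappa(S_\zeta)\big)^2\ge2\ell^2/9.
\]
Hence $E\{d_\zeta^2\}\ge2p\ell^2/9$. Eliminating $p$ between this and
\eqref{eq:near} yields $E\{d_\zeta^2\}\ge2\ell^2/297$.

It remains to pass from $\zeta$ to $T$. The function $d$ is $1$-Lipschitz, and
$E\{\|S_T-S_\zeta\|_F^2\mid\mathcal F_\zeta\}\le r$. On the event $\zeta<T$ we
have $\sqrt r\le d_\zeta/2$. By Minkowski's inequality,
$E\{d_T^2\mid\mathcal F_\zeta\}\ge d_\zeta^2/4$ on this event, and the same
bound is trivial when $\zeta=T$. Thus $E\{d_T^2\}\ge\ell^2/594$.

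By \eqref{eq:loss} and Proposition \ref{pro:dual}, $\Rg_T\le\ell(n-1/1188)$.
Therefore
\[
\frac{\Rg_T^2}{T}\le n-\frac1{594}+\frac1{1188^2\,n}\le n-\frac1{600}.
\]
\hfill$\blacksquare$

\subsection{Proof of Proposition \ref{pro:lower}}\label{app:lower}

Put $k=n-1\ge2$ and $L=\sqrt{T/k}$. Let $0<a<1/32$ be an absolute constant, to
be fixed at the end. Below, constants in $O(\cdot)$ are absolute. The symbol
$o(1)$ refers to $T\to\infty$ with $n$ and $a$ fixed, uniformly over all
outcomes.

{\it Step 1) Two moves:} Take a signed SVD of the current data matrix, and let
$u_i,v_i$ be the columns of $U,V$. In both moves $y=\pm u_n$, with a fair random
sign, so the resulting sequence is admissible.

A \emph{walk} move uses $x=v_n$. It changes $s_n$ by $\pm1$ and leaves the other
$s_i$ unchanged, provided that the new value has modulus at most $s_k$.

A \emph{fill} move uses $x=v_k$. It replaces the block $\diag(p,q)$, where
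$(p,q)=(s_k,s_n)$, by
\[
\begin{pmatrix}p&0\\ \pm1&q\end{pmatrix}.
\]
This is the determinant-preserving rank-one splitting familiar from the calculus
of variations \cite{DT}. The signed singular values $p'\ge|q'|$ of the new block
satisfy
\[
p'q'=pq,\qquad p'^2+q'^2=p^2+q^2+1.
\]
Thus a fill move preserves $\det S$ and raises $\|S\|_F^2$ by one. The first
column shows that $p'^2\ge p^2+1$, and so $|q'|\le|q|$. Moreover,
\[
p'^2-p^2=1+\frac{q^2}{p'^2}(p'^2-p^2).
\]
If $q^2\le p^2/2$, this gives $p'^2-p^2\le2$. Hence fill moves do not increase
$|s_n|$, and they preserve the two conditions
\begin{equation}\label{eq:balanced}
s_1^2-s_k^2\le2,\qquad s_n^2\le s_k^2/2.
\end{equation}

{\it Step 2) The strategy:} The adversary plays three phases.
\begin{enumerate}
\item Make $kp_0$ fill moves, where $p_0=\lfloor a^{2/k}L^2\rfloor$. Here
$s_n=0$ throughout, and each move adds one to the smallest of
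$s_1^2,\dots,s_k^2$. At the end all of them equal $p_0$.
\item Make walk moves until $s_n\ge aL/2$, or $s_n\le-4aL$, or
$\lfloor aL^2\rfloor$ such moves have been made.
\item Make fill moves in all remaining rounds.
\end{enumerate}
There are enough rounds for phase 2, because
\[
T-kp_0\ge k(1-a^{2/k})L^2\ge2(1-a)L^2.
\]
During phase 2 we have $|s_n|\le4aL+1$ and $s_k^2=p_0\ge aL^2-1$. Since
$16a^2<a/2$, \eqref{eq:balanced} holds in all phases when $T$ is large.

Write $aLz$ for the value of $s_n$ at the end of phase 2, and $a^2L^2\vartheta$
for the length of that phase. Put
\[
w=a^2(z^2-\vartheta),\qquad\delta=a^2z.
\]
By Step 1,
\[
\|S_T\|_F^2=L^2(k+w),\qquad\det S_T=L^n(\delta+o(1)).
\]

{\it Step 3) The final value:} For the matrix $S_T$, put $\sigma=s_k/L$,
$\tau=s_n/L$ and $\xi=k(\sigma^2-1)$. By \eqref{eq:balanced} and Lemma
\ref{lem:curv},
\begin{gather*}
\xi+\tau^2=w+o(1),\qquad\sigma^k\tau=\delta+o(1),\\
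h(S_T)/L=k\sigma+\tau+o(1).
\end{gather*}
Also $|w|\le a+o(1)$ and $|\tau|\le4a+o(1)$, so $|\xi|\le1/8$ for large $T$. In
this range, uniformly in $k$,
\begin{align*}
k\sigma&=k\sqrt{1+\xi/k}=k+\frac\xi2-\frac{\xi^2}{8k}+O(|\xi|^3),\\
\sigma^{-k}&=(1+\xi/k)^{-k/2}=1-\frac\xi2+O(\xi^2).
\end{align*}
Let $\varepsilon=|w|+|\delta|$. Up to $o(1)$, these relations first give
$\tau=O(\varepsilon)$ and $\xi=w+O(\varepsilon^2)$. They then give
$\tau=\delta-w\delta/2+O(\varepsilon^3)$ and
$\xi=w-\delta^2+O(\varepsilon^3)$. Therefore
\begin{equation}\label{eq:taylor}
\frac{h(S_T)}L=k+\frac w2+\delta-\frac{w^2}{8k}-\frac{w\delta}2
-\frac{\delta^2}2+O(\varepsilon^3)+o(1).
\end{equation}

{\it Step 4) The expectation:} Let $B$ be a standard Brownian motion started at
zero, and let $\vartheta^*$ be its exit time from $(-4,1/2)$. By Donsker's
theorem, the bounded pair $(z,\vartheta)$ converges in law to $(Z,\Theta)$,
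where $\Theta=\min(\vartheta^*,1/a)$ and $Z=B_\Theta$.

Apply optional stopping to the martingales $B_t$, $B_t^2-t$, $B_t^3-3tB_t$ and
$B_t^4-6tB_t^2+3t^2$. This gives $E\{Z\}=E\{Z^2-\Theta\}=0$ and
\begin{align*}
E\{Z(Z^2-\Theta)\}&=\tfrac23E\{Z^3\},\\
E\{(Z^2-\Theta)^2\}&=\tfrac23E\{Z^4\}.
\end{align*}
In the limit, $\varepsilon\le a^2(20+\vartheta^*)$, and $\vartheta^*$ has a
finite third moment. So \eqref{eq:taylor} and Proposition \ref{pro:dual} yield
\[
\liminf_{T\to\infty}\frac{\Rg_T}L\ge
k+a^4E\Big\{-\frac{Z^4}{12k}-\frac{Z^3}3-\frac{Z^2}2\Big\}-O(a^6).
\]
The expectation on the right is smallest for $k=2$, and the law of $Z$ does not
depend on $k$. As $a\to0$, the bounded variable $Z$ tends to $B_{\vartheta^*}$,
which equals $1/2$ with probability $8/9$ and $-4$ with probability $1/9$. Its
second, third and fourth moments are $2$, $-7$ and $57/2$. For $k=2$, the
expectation therefore tends to
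\[
-\frac{19}{16}+\frac73-1=\frac7{48}>\frac18.
\]
Hence there is an absolute constant $a$ such that
$\liminf\Rg_T/L\ge k+a^4/8$ for every $k\ge2$. Since $T=kL^2$, we conclude that
$\liminf\Rg_T^2/T\ge k+a^4/4$. This proves the proposition with $\eta=a^4/4$.
\hfill$\blacksquare$

\end{document}
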